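\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\Kb}{\overline K}
\newcommand{\rf}{\par\noindent\hangindent=20pt\hangafter=1 }

\begin{document}

\begin{center}
{\Large\bf The Kolmogorov law is extremal for\\[2mm] Studentized changepoint statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\begin{center}
\begin{minipage}{125mm}
Studentized CUSUM and $U$-type statistics are known to converge to the Kolmogorov law under moment and domain of attraction conditions. We prove that, beyond an absolute constant $x_0$, the Kolmogorov tail is an upper bound for their null tail probabilities, for every sample size, every distribution and every antisymmetric kernel. No constant factor is lost. The underlying result is that the Brownian bridge is the extreme case for the maximal partial sum of a randomly ordered finite population. When no single term dominates, the inequality holds from $1.23$ on, which includes the 5\% and 1\% points, and it can fail at $\sqrt{3/2}=1.2247\ldots$\,. We also obtain a sharp bound for exponential moments, and a Dvoretzky--Kiefer--Wolfowitz inequality for arbitrary real weights.
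\end{minipage}
\end{center}

\section{Introduction and main results: the case of antisymmetric kernels}

Let $X_1,\ldots,X_n$, $n\ge2$, be independent observations. The changepoint problem asks for a test of
$$
H_0:\quad X_1,\ldots,X_n\ \mbox{\it are identically distributed}
$$
against
$$
H_A:\quad \mbox{\it their distribution changes once, after an unknown index } k<n .
$$
For a measurable real kernel with $h(x,y)=-h(y,x)$, Cs\"org\H{o} and Horv\'ath (1988, 1997) based such tests on
$$
Z_k=\sum_{i=1}^k\sum_{j=k+1}^n h(X_i,X_j),\qquad 1\le k<n .
$$
Put $r_i=\sum_{j=1}^n h(X_i,X_j)$ and $R_n^2=\sum_{i=1}^n r_i^2$. Up to the factor $(n-1)/n$, Studentization by the jackknife leads to the statistic
$$
T_n=\max_{1\le k<n}|Z_k|\big/R_n\qquad (T_n=0\mbox{ if }R_n=0).
$$
The kernel ${\rm sign}(x-y)$ gives the test of Pettitt (1979). The kernel $x-y$ gives the CUSUM statistic
$$
T_n=\max_{1\le k<n}\Big|\sum_{i=1}^k(X_i-\bar X_n)\Big|\Big/\Big(\sum_{i=1}^n(X_i-\bar X_n)^2\Big)^{1/2}.
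$$

We write $g(t)=Eh(X_1,t)$ when this exists, and DAN for the domain of attraction of the normal law. For a Brownian bridge $B$, let
$$
\Kb(x)=P\Big(\sup_{0\le t\le1}|B(t)|\ge x\Big)=2\sum_{j=1}^\infty(-1)^{j-1}e^{-2j^2x^2},\qquad x>0 .
$$
The following is the unweighted case of Theorem 4 of Cs\"org\H{o}, Szyszkowicz and Wang [CsSzW] (2008).

\medskip\noindent
{\bf Theorem A}~ {\it If $H_0$ holds, $E|h(X_1,X_2)|^{5/3}<\infty$ and $g(X_1)\in{\rm DAN}$, then $P(T_n\ge x)\to\Kb(x)$ for all $x>0$.}

\medskip
Theorem A is used to justify taking critical values from $\Kb$. It gives no guarantee at any fixed $n$, and its conclusion fails for heavier tails. For data attracted to a non-normal stable law, Aue, Berkes and Horv\'ath (2008) describe the limits of CUSUM processes in terms of stable bridges and point out that critical values for these are hard to determine. Berkes, Horv\'ath and Schauer (2011) therefore trim the sample.

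We show that, at small levels, the unmodified test is valid without any assumption on $n$, on $h$ or on the distribution. By antisymmetry,
\begin{equation}\label{rows}
Z_k=r_1+\cdots+r_k\qquad\mbox{and}\qquad r_1+\cdots+r_n=0 ,
\end{equation}
and under $H_0$ the $r_i$ are exchangeable. So the question is one about finite populations. Call $a=(a_1,\ldots,a_n)\in\mathbb R^n$ {\it standardized} if $\sum a_i=0$ and $\sum a_i^2=1$. For a uniform random permutation $\pi$, put $S_k=a_{\pi(1)}+\cdots+a_{\pi(k)}$, $S_0=0$, and
$$
M=\max_{0\le k\le n}S_k,\qquad D=\max_{0\le k\le n}|S_k|,\qquad \alpha=\max_i|a_i|,\qquad \mu_j=\sum_i a_i^j .
$$
Our main result is the following.

\begin{thm}\label{th1}
There are absolute constants $x_0$, $\eta$, $c>0$ with the following properties.

{\rm(a)} For every $n$, every standardized $a$ and all $x\ge x_0$,
\begin{equation}\label{main}
P(D\ge x)\le(1-c\mu_4)\,\Kb(x).
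\end{equation}

{\rm(b)} If $\alpha\le\eta$, then {\rm(\ref{main})} holds for all $x\ge1.23$.

{\rm(c)} At $x=\sqrt{3/2}=1.2247\ldots$ there are standardized populations with arbitrarily small $\alpha$ for which $P(D\ge x)>\Kb(x)$.
\end{thm}

\begin{cor}\label{cor1}
{\rm(a)} For every $n\ge2$, every antisymmetric kernel $h$ and all exchangeable $X_1,\ldots,X_n$, in particular under $H_0$,
$$
P(T_n\ge x)\le\Kb(x),\qquad x\ge x_0 .
$$
For each such $x$, the supremum of the left side over all these cases equals $\Kb(x)$.

{\rm(b)} Let $X_1,X_2,\ldots$ be i.i.d.\ and real, let $T_n$ be the CUSUM statistic, and fix one $x\ge x_0$. Then $P(T_n\ge x)\to\Kb(x)$ if and only if $X_1\in{\rm DAN}$.

{\rm(c)} Let $X_1,X_2,\ldots$ be i.i.d., with $Eh^4(X_1,X_2)<\infty$ and $Eg^2(X_1)>0$, and fix $x\ge1.23$. Then $P(T_n\ge x)<\Kb(x)$ for all sufficiently large $n$.
\end{cor}

For exponential moments the Brownian bridge is extremal without any threshold.

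\begin{thm}\label{th2}
For every standardized $a$ and all real $\lambda$,
\begin{equation}\label{cosh}
E\cosh(\lambda M)\le E\cosh\Big(\lambda\sup_{0\le t\le1}B(t)\Big).
\end{equation}
Consequently,
\begin{equation}\label{crude}
P(M\ge x)\le\omega(x):=5.3\,x\,e^{-2x^2},\qquad x\ge1 .
\end{equation}
\end{thm}

\noindent
{\bf Remark 1}~ We have not evaluated $x_0$ and $\eta$, and the proof would give poor values. Thus validity of the usual 5\% point $1.358$ for {\it all} populations is not proved here. We conjecture that $x_0=1.23$ is admissible in Theorem \ref{th1}(a). By (\ref{crude}), $1.72$ and $1.96$ are valid 5\% and 1\% critical values for $T_n$ in the full generality of Corollary \ref{cor1}(a).

\medskip\noindent
{\bf Remark 2}~ Corollary \ref{cor1}(b) is a changepoint counterpart of the theorem of Gin\'e, G\"otze and Mason (1997) on Student's statistic. Part (a) has no such counterpart. Even for symmetric data, the normal tail does not dominate that of a self-normalized sum on any half-line, as the binomial distribution shows at its atoms. For weighted Rademacher sums the best constant in front of the normal tail is $3.17\ldots$ [Bentkus and Dzindzalieva (2015)].

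\medskip\noindent
{\bf Remark 3}~ The maximal inequalities for general populations that are known to us either involve the range of the population or lose a constant in the exponent; see Serfling (1974), Levental (2000) and Bardenet and Maillard (2015). Sharp bounds are known in special cases. Massart (1990) found the best constant in the inequality of Dvoretzky, Kiefer and Wolfowitz (1956), and Reeve (2024) gave a martingale proof. Populations with $a_i=\pm n^{-1/2}$ were treated through exact formulas by Wei and Dudley (2012) and Greene and Wellner (2016). The threshold $\sqrt{3/2}$ already appears in Wei and Dudley's analysis of that case.

\medskip
The proof of Theorem \ref{th1} does not use an asymptotic expansion of $P(D\ge x)$, which would depend on the overshoot and hence on the arithmetic of $a$. We construct instead a function of $S_k$ and of the power sums of the terms not yet drawn. It is nearly a martingale, and it is at least $1$ on and just beyond the boundary. As in Lundberg's inequality, the overshoot then only helps. The terms linear in $\mu_3$ cancel between the two boundaries. The next term is a multiple of $\mu_4-\frac23\mu_3^2$, which is positive by the Cauchy--Schwarz inequality. Our function is modelled on the ballot formula for paths without upward jumps [Tak\'acs (1967)], and its first correction corresponds to the skewness term in the corrected diffusion approximations of Siegmund (1985).

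The proofs occupy Section 2. Section 3 deals with symmetric kernels and with weighted empirical processes.

\section{Proofs of main results}

Reversing the permutation shows that $M$ and $\max_k(-S_k)$ have the same law. Let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$, and for any real vector $b$ put
$$
Y_b(t)=\sum_i b_i\big(I(U_i\le t)-t\big),\qquad 0\le t\le1 .
$$
Then $Y_b(t)/(1-t)$ is a martingale, $Y_b(t)/t$ is a reversed martingale, and
$$
\log Ee^{\lambda Y_b(t)}=\sum_i\psi(t,\lambda b_i),\qquad \psi(t,y)=\log(1-t+te^y)-ty .
$$
If $a$ is standardized and $\pi$ arranges $U_1,\ldots,U_n$ in increasing order, then $Y_a(t)=S_{N(t)}$, where $N(t)$ is binomial $(n,t)$ and independent of $\pi$. In particular $M=\sup Y_a$ and $D=\sup|Y_a|$.

We now define the basic function. For real $u,v$ and $p=(p_2,p_3,p_4)$ with $p_2>0$, write $d=2/p_2$, $\bar u=du$, $\bar v=dv$, and
\begin{equation}\label{F}
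F(u,v,p)=-\frac{2uv}{p_2}+p_3f_1+p_4f_2+p_3^2f_3 ,
\end{equation}
where
\begin{align*}
f_1&=\frac{\bar u}{6}\,(\bar v^2-\bar u\bar v+d),\\
f_2&=\frac{\bar u}{24}\,(\bar v^3-4\bar u\bar v^2+\bar u^2\bar v+8d\bar v-2d\bar u),\\
f_3&=\frac{d\bar u}{72}\,(-4\bar v^3+10\bar u\bar v^2-4\bar u^2\bar v+5d\bar u-12d\bar v).
\end{align*}
One should think of $u$ and $v$ as the distances from a barrier to the present and the final position of the path. Note that $F(0,v,p)=0$, and that
\begin{equation}\label{diag}
F(y,y,1,p_3,p_4)=-2y^2+\tfrac23yp_3-\big(\tfrac43y^4-2y^2\big)\big(p_4-\tfrac23p_3^2\big)-\tfrac29y^2p_3^2 .
\end{equation}

In Lemmas \ref{lem1} and \ref{lem2} the letter $a$ denotes a scalar. A {\it step of size $a$} replaces $p_j$ by $p_j-a^j$ for all $j\ge2$, and replaces either $u$ by $u-a$, or $v$ by $v+a$. For either kind of step, $f^a$ is the value of a function $f$ after the step, and $[a^j]$ extracts the Taylor coefficient of $a^j$. We put $p_1=u-v$.

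\begin{lem}\label{lem1}
For either kind of step, $\sum_{j=1}^4p_j\,[a^j]\exp(F^a-F)$ is a polynomial in $u,v,p_2,1/p_2,p_3,p_4$, each monomial of which contains a factor $p_3^ip_4^l$ with $i+2l\ge3$.
\end{lem}

{\it Proof.} We work with formal series in $p_3,p_4,p_5,\ldots$, whose coefficients are smooth functions of $u,v,p_2$, and we give $p_j$ the weight $j-2$ for $j\ge3$. Let
$$
{\cal L}f=\sum_{j\ge1}p_j\,[a^j]f^a .
$$
This operator does not lower weights. Indeed, if the coefficient of $a^j$ is formed by removing factors $p_{i_1},\ldots,p_{i_r}$, $r\ge1$, then $j\ge\sum i_l$, and so $j-2\ge\sum(i_l-2)$. We shall find $\Psi$ with ${\cal L}\Psi=0$ that agrees with $e^F$ in the weights $0,1,2$. Then ${\cal L}e^F$ has only terms of weight at least $3$. The same is true of its summands with $j\ge5$, and the lemma follows.

Let $\kappa=-\partial/\partial u$ and $s=-\partial/\partial v$. Put $\Delta=\kappa$ for the first kind of step and $\Delta=-s$ for the second, so that the step acts on $(u,v)$ as $e^{a\Delta}$. Define power series in $a$, with coefficients that are polynomials in $\kappa$ and $s$, by
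$$
N=1+s\int_0^ae^{(\kappa+s)y}dy,\qquad \chi=\log N-sa,
$$
$$
m=\frac1N\int_0^ae^{(\kappa+s)y}dy,\qquad b=\frac1N\int_0^aye^{(\kappa+s)y}dy .
$$
Then $m=a+O(a^2)$, $b=a^2/2+O(a^3)$ and $\chi=\sum_{j\ge2}\chi_ja^j$. Every $\chi_j$ is divisible by $s$, and
$$
\chi_2=\tfrac12s\kappa,\qquad\chi_3=\tfrac16s\kappa(\kappa-s),\qquad\chi_4=\tfrac1{24}s\kappa(\kappa^2-4s\kappa+s^2).
$$
Let a prime denote the formal derivative $\partial_\kappa-\partial_s$. It annihilates both integrals above, so $N'=-mN$. Hence
\begin{equation}\label{ids}
\chi'=a-m,\qquad b'=bm,\qquad \Delta'=1,\qquad \partial_\kappa\chi=sb,\qquad e^{a\Delta-\chi}=1+\Delta m .
\end{equation}
For the last identity, note that $e^{a\kappa-\chi}=e^{(\kappa+s)a}/N$ and $e^{-as-\chi}=1/N$.

For a power series $f$ in $a$, write $\langle f\rangle=\sum_{j\ge2}p_j[a^j]f$. Put
$$
\Psi_0=e^{-2uv/p_2},\qquad\phi=\frac2{p_2}\Psi_0,\qquad\Lambda=\sum_{j\ge3}p_j\chi_j,
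$$
$$
\Phi=e^\Lambda\phi,\qquad\beta=\langle b\rangle,\qquad\Psi=\beta\Phi .
$$
Differentiation gives $\partial\phi/\partial p_2=\chi_2\phi$, $u\phi=\frac12p_2s\phi$ and $v\phi=\frac12p_2\kappa\phi$. For an operator $f=f(\kappa,s)$ we have $uf=fu+\partial_\kappa f$ and $vf=fv+\partial_sf$. It follows that $\partial\Phi/\partial p_j=\chi_j\Phi$ for all $j\ge2$, and that
\begin{equation}\label{comm}
uf\Phi=(\partial_\kappa f+fs\beta)\Phi,\qquad (u-v)f\Phi=(f'+f\langle\chi\rangle')\Phi .
\end{equation}
By (\ref{ids}),
$$
\Psi^a=(\beta-b)\,e^{a\Delta-\chi}\Phi=(\beta-b)(1+\Delta m)\Phi .
$$
By (\ref{comm}), the term $j=1$ of ${\cal L}\Psi$ is
$$
(u-v)\Delta\beta\Phi=(\beta+\Delta\beta'+\Delta\beta\langle\chi\rangle')\Phi .
$$
By (\ref{ids}), the terms $j\ge2$ add up to
$$
(\Delta\beta\langle m\rangle-\langle b\rangle-\Delta\langle bm\rangle)\Phi=-(\Delta\beta\langle\chi\rangle'+\beta+\Delta\beta')\Phi .
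$$
Thus ${\cal L}\Psi=0$.

The first part of (\ref{comm}), with $f=(1-e^{-\Lambda})/s$, gives $\Psi=\Psi_0+u\{(e^\Lambda-1)/s\}\phi$. So, up to terms of weight at least $3$,
$$
\Psi=\Psi_0+\bar u\Big\{\frac{p_3}6\kappa(\kappa-s)+\frac{p_4}{24}\kappa(\kappa^2-4s\kappa+s^2)+\frac{p_3^2}{72}s\kappa^2(\kappa-s)^2\Big\}\Psi_0 .
$$
Leibniz's rule gives $s^j\kappa^l\Psi_0=\Psi_0\sum_r(-d)^r\,r!\binom jr\binom lr\bar u^{j-r}\bar v^{l-r}$. On substitution the last display becomes
$$
\Psi_0\big\{1+p_3f_1+p_4f_2+p_3^2(f_3+\tfrac12f_1^2)\big\},
$$
which agrees with $e^F$ in the weights $0,1,2$. \hfill$\Box$

\begin{lem}\label{lem2}
There is an absolute constant $C\ge2$ with the following property. Let $x\ge1$, $L\ge2$, $\alpha>0$, $\theta=x\alpha$ and $\ep=L^C\theta\le1$. If
$$
|u|,|v|\le Lx,\qquad 1/(2L)\le p_2\le1,\qquad p_3^2\le p_4\le\alpha^2,
$$
then
\begin{equation}\label{e1}
\Big|F+\frac{2uv}{p_2}\Big|\le\ep x^2,\qquad\Big|\partial_uF+\frac{2v}{p_2}\Big|+\Big|\partial_vF+\frac{2u}{p_2}\Big|\le\ep x .
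\end{equation}
Suppose also that $p_j=\sum_{a\in{\cal R}}a^j$, $1\le j\le4$, for a finite collection $\cal R$ of numbers in $[-\alpha,\alpha]$. Then, for either kind of step,
\begin{equation}\label{e2}
\max_{a\in{\cal R}}|F^a-F|\le\ep,\qquad\Big|\sum_{a\in{\cal R}}\big(e^{F^a-F}-1\big)\Big|\le\ep x^4p_4 .
\end{equation}
\end{lem}

{\it Proof.} Since $L\ge2$, absolute constants can be absorbed into powers of $L$. Put
$$
z=(z_1,\ldots,z_5)=(u/x,\ v/x,\ p_2,\ xp_3,\ x^2p_4),
$$
so that $z_4^2\le z_5\le\theta^2$. By (\ref{F}), $F=x^2\bar F(z)$, where $\bar F$ is a fixed polynomial in $z$, $1/z_3$ and $x^{-2}$. Each of its monomials other than $-2z_1z_2/z_3$ contains $z_4$ or $z_5$. This gives (\ref{e1}).

Let $w=xa$, $|w|\le\theta$. The step moves $z$ to $z+x^{-2}e(w)$, where $e(w)$ is $(-w,0,-w^2,-w^3,-w^4)$ or $(0,w,-w^2,-w^3,-w^4)$. Hence
$$
F^a-F=\int_0^1\nabla\bar F\big(z+rx^{-2}e(w)\big)\cdot e(w)\,dr .
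$$
The third coordinate stays above $1/(4L)$. So the right side vanishes at $w=0$, and its first five derivatives in $w$ are bounded by a fixed power of $L$. This proves the first part of (\ref{e2}). It also shows that
$$
e^{F^a-F}-1=c_1w+c_2w^2+c_3w^3+c_4w^4+O(L^{C_1}|w|^5),
$$
with $C_1$ absolute and $c_1,\ldots,c_4$ fixed polynomials in $z$, $1/z_3$ and $x^{-2}$. Summation over $\cal R$ gives
$$
x^2\{c_1(z_1-z_2)+c_2z_3+c_3z_4+c_4z_5\}+O(L^{C_1}\theta x^4p_4).
$$
The first term is the expression in Lemma \ref{lem1}. So, after cancellation, each monomial in the braces contains a factor $z_4^iz_5^l$ with $i+2l\ge3$. Such a factor is at most $\theta z_5$ in modulus. As $x^2z_5=x^4p_4$, the proof is complete. \hfill$\Box$

\medskip
The next lemma is the central step. It proves (\ref{main}) when all terms are small compared with $1/x$.

\begin{lem}\label{lem3}
There is an absolute $\eta_0\in(0,1/2)$ such that, if $a$ is standardized, $x\ge1.23$ and $x\alpha\le\eta_0$, then
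$$
P(D\ge x)\le\Kb(x)\exp(-x^4\mu_4/500).
$$
\end{lem}

{\it Proof.} Let $\theta=x\alpha$ and $L=\theta^{-1/(2C)}$, so that $\ep=\theta^{1/2}$ in Lemma \ref{lem2} and $L^4\theta\le1$. We take $\eta_0$ so small that $\ep\le0.01$ and $L\ge8$, and reduce it once more at the end. Fix an odd integer $J\in[L/4,L/2]$.

\smallskip
{\it Step 1: reflections.} Let $|S|\le1.01x$, and let $p$ be as in Lemma \ref{lem2}. For $1\le j\le J$ put
$$
G_j(S,p)=\begin{cases}\exp F(jx-S,\,jx,\,p),&j\mbox{ odd},\\ \exp F(jx,\,jx+S,\,p),&j\mbox{ even},\end{cases}
$$
and $\tilde G_j(S,p)=G_j(-S,p_2,-p_3,p_4)$. Define
$$
V=\sum_{j=1}^J(-1)^{j-1}(G_j+\tilde G_j),\qquad\Sigma=\sum_{j=1}^J(G_j+\tilde G_j).
$$
We claim that
\begin{equation}\label{V}
V\ge\Sigma/2,\qquad\mbox{and}\qquad V\ge1\quad\mbox{if } x\le|S|\le1.01x .
\end{equation}
By symmetry we may take $S=\xi x$ with $0\le\xi\le1.01$. Put $y=x^2/p_2\ge1$. By (\ref{e1}), the logarithms of $G_j$ and $\tilde G_j$ are within $y/100$ of the two numbers $-2yj(j\mp\xi)$, and $\log G_1$ is within $y/100$ of $-2y(1-\xi)$. So, for $j\ge2$,
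$$
\max(G_j,\tilde G_j)/G_1\le\exp\{-2y(j-1)(j+1-\xi)+y/50\}\le e^{-1.98j(j-1)} .
$$
Therefore
\begin{equation}\label{small}
\sum_{j=2}^Jj\,(G_j+\tilde G_j)\le0.08\,G_1 ,
\end{equation}
which gives $V\ge\Sigma/2$.

At $S=x$ we have $G_1=1$, $G_j=G_{j+1}$ for even $j$, and $\tilde G_j=\tilde G_{j+1}$ for odd $j<J$. Hence $V=1+\tilde G_J\ge1$ there. For $1\le\xi\le1.01$ we have $\tilde G_1\le e^{-3.98}G_1\le0.02\,G_1$. By (\ref{e1}), $\partial_S\log G_1\ge1.99x/p_2$, while $|\partial_S\log G_j|$ and $|\partial_S\log\tilde G_j|$ are at most $2.01jx/p_2$. With (\ref{small}) we get
$$
\partial_SV\ge(1.99-0.201)\,xG_1/p_2>0 ,
$$
and (\ref{V}) follows.

\smallskip
{\it Step 2: a supermartingale.} Let $p_{j,k}=\sum_{i>k}a_{\pi(i)}^j$. Then $p_{1,k}=-S_k$ and $p_{3,k}^2\le p_{4,k}\le\alpha^2$. Define the stopping time
$$
\tau=\min\{k:\ |S_k|\ge x\ \mbox{ or }\ p_{2,k}<1/L\}\le n .
$$
For $k\le\tau$ we have $|S_k|\le1.01x$ and $p_{2,k}\ge1/(2L)$. Let $V_k$ and $\Sigma_k$ be the values of $V$ and $\Sigma$ at $(S_k,p_{2,k},p_{3,k},p_{4,k})$, and put
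$$
W_k=\exp(6\ep x^4p_{4,k})\,V_k .
$$

Fix $k<\tau$. In each $G_j$ we have $u-v=-S_k=p_{1,k}$, and drawing a remaining term $a_i$ is a step of size $a_i$. The same holds for $\tilde G_j$, with the signs of all terms changed. Let $V^{(i)}$ be the value of $V$ after $a_i$ is drawn. By (\ref{e2}) and (\ref{V}), with sums taken over the remaining terms,
$$
\sum_i(V^{(i)}-V_k)\le\ep x^4p_{4,k}\Sigma_k,\qquad V^{(i)}\ge\tfrac12e^{-\ep}\Sigma_k\ge\tfrac13\Sigma_k .
$$
Since $1-\exp(-6\ep x^4a_i^4)\ge3\ep x^4a_i^4$, we obtain
$$
\sum_i\big\{\exp(-6\ep x^4a_i^4)V^{(i)}-V_k\big\}\le\ep x^4p_{4,k}\Sigma_k-\ep x^4p_{4,k}\Sigma_k=0 .
$$
So $W_{k\wedge\tau}$ is a positive supermartingale, and $W_\tau\ge1$ on $\{|S_\tau|\ge x\}$. Writing $\ell=x^4\mu_4$, we conclude that
\begin{equation}\label{stop}
P(D\ge x)\le e^{6\ep\ell}V_0+P({\cal E}),
\end{equation}
where ${\cal E}=\{p_{2,k}<1/L\mbox{ and }|S_k|\ge x\mbox{ for some }k\}$.

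\smallskip
{\it Step 3: the event $\cal E$.} Let $t_0=2/L$. Reading the permutation backwards,
$$
P({\cal E})\le P\Big(\sum_ia_i^2I(U_i\le t_0)<1/L\Big)+P\Big(\sup_{t\le t_0}|Y_a(t)|\ge x\Big).
$$
By the inequality of Hoeffding (1963) and $\mu_4\le\theta^2/x^2$, the first term is at most $\exp\{-2/(L^2\mu_4)\}\le e^{-Lx^2}$. If $Y_a(t)\ge x$ for some $t\le t_0$, the martingale $(1-t_0)Y_a(t)/(1-t)$ reaches $x/2$. Also $\psi(t,y)\le ty^2$ for $|y|\le1$. Doob's inequality with $\lambda=Lx/8$, applied to $\pm Y_a$, therefore bounds the second term by $2\exp(-\lambda x/2+t_0\lambda^2)$. Hence
\begin{equation}\label{bad}
P({\cal E})\le3e^{-Lx^2/32}.
\end{equation}

\smallskip
{\it Step 4: the initial value.} Put
$$
\nu=\mu_4-\tfrac23\mu_3^2,\qquad w_j=\tfrac43j^4x^4-2j^2x^2,\qquad e_j=\tfrac29j^2x^2\mu_3^2-\log\cosh(\tfrac23jx\mu_3).
$$
By (\ref{diag}),
$$
V_0=2\sum_{j=1}^J(-1)^{j-1}\exp(-2j^2x^2-\nu w_j-e_j).
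$$
As $\mu_3^2\le\mu_4$, we have $\nu\ge\mu_4/3$ and $0\le e_j\le2j^2x^2\nu$. As $x\ge1.23$, we have $w_j\ge w_1\ge0.011x^4$. Thus
$$
0\le\nu(w_j-w_1)+e_j\le\tfrac43j^4x^4\nu .
$$
Using the lower bound for odd $j$ and the upper bound for even $j$, we get
\begin{align*}
e^{\nu w_1}V_0&\le2\sum_{j=1}^J(-1)^{j-1}e^{-2j^2x^2}+\frac83x^4\nu\sum_{j\ge2}j^4e^{-2j^2x^2}\\
&\le\Kb(x)(1+0.003x^4\nu)+2e^{-2J^2x^2}.
\end{align*}
Here we used $\frac43\sum_{j\ge2}j^4e^{-3(j^2-1)}<0.0027$ and $\Kb(x)\ge2e^{-2x^2}(1-e^{-9})$. Together with (\ref{stop}) and (\ref{bad}), this gives
$$
P(D\ge x)\le e^{6\ep\ell}\big\{\Kb(x)e^{-\ell/375}+5e^{-Lx^2/32}\big\}.
$$
Now $\theta^4\le\ell\le\theta^2x^2$, and $L$ is a fixed negative power of $\theta$. So, if $\eta_0$ is small,
$$
5e^{-Lx^2/32}\le\theta^5e^{-3x^2}\le\theta\ell\,\Kb(x)e^{-\ell/375}.
$$
Therefore $P(D\ge x)\le\Kb(x)\exp\{(6\ep+\theta-1/375)\ell\}$, which proves the lemma for small $\eta_0$. \hfill$\Box$

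\medskip
Large terms are handled by a strict form of Hoeffding's lemma.

\begin{lem}\label{lem4}
{\rm(a)} Always $\psi(t,y)\le y^2/8$. For each $\delta\in(0,1/2)$ there is $\gamma(\delta)\in(0,1)$ such that $\psi(t,y)\le(1-\gamma(\delta))y^2/8$ whenever $|y|\ge\delta$ or $|t-\frac12|\ge\delta$.

{\rm(b)} For every closed interval ${\cal I}\subset[0,1]$ and $x\ge2$,
$$
P\Big(\sup_{t\in\cal I}Y_a(t)>x\Big)\le2e^8x^2e^{-4x^2}\sup_{t\in\cal I}Ee^{4xY_a(t)} .
$$
\end{lem}

{\it Proof.} (a) By Taylor's formula,
\begin{equation}\label{taylor}
\psi(t,y)=y^2\int_0^1(1-r)\,q_r(1-q_r)\,dr,\qquad q_r=\frac{te^{ry}}{1-t+te^{ry}} .
\end{equation}
The integral is continuous on $[0,1]\times\mathbb R$. It is at most $1/8$, with equality only at $(\frac12,0)$. It is also at most $1/|y|$, because $\psi\le|y|$. Compactness gives the assertion.

(b) Divide $\cal I$ into at most $2x^2$ intervals of length at most $x^{-2}$, each lying on one side of $\frac12$. On $[t_1,t_2]\subset[0,\frac12]$, the inequality $Y_a(t)>x$ implies $(1-t_2)Y_a(t)/(1-t)>x-2/x$. By Doob's inequality this happens with probability at most $e^{8-4x^2}Ee^{4xY_a(t_2)}$. To the right of $\frac12$, use $t_1Y_a(t)/t$ in the same way. \hfill$\Box$

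\medskip
We prove Theorem \ref{th2} first, since (\ref{crude}) enters the proof of Theorem \ref{th1}.

\bigskip
{\bf Proof of Theorem \ref{th2}.} Take $\lambda>0$ and let $M_k=\max_{0\le j\le k}S_j$. We use a classical identity [cf.\ Kac (1954)]: given the set $\{\pi(1),\ldots,\pi(k)\}$, the mean of $M_k-M_{k-1}$ is $S_k^+/k$. Indeed, if $S_k\le0$ the difference vanishes. If $S_k>0$, then $M_k=S_1+\max_{1\le j\le k}(S_j-S_1)$, and the last maximum has the same conditional law as $M_{k-1}$.

Since $\cosh$ is convex, and $M_k=S_k$ whenever $M_k>M_{k-1}$,
$$
E\cosh(\lambda M)-1\le\sum_{k=1}^n\frac\lambda kE\big[S_k^+\sinh(\lambda S_k)\big]=\lambda\int_0^1E\big[Y_a(t)^+\sinh(\lambda Y_a(t))\big]\frac{dt}t .
$$
Average this with the same inequality for $-a$, and use $Y_a(1-t)=_d-Y_a(t)$. The result is
\begin{equation}\label{haar}
E\cosh(\lambda M)-1\le\frac\lambda4\int_0^1E\big[Y_a(t)e^{\lambda Y_a(t)}\big]\frac{dt}{t(1-t)} .
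\end{equation}

Substitute $t=e^z/(1+e^z)$ and put $\varphi(z)=t(1-t)$, so that $dz=dt/\{t(1-t)\}$. By (\ref{taylor}), $\log Ee^{\lambda Y_a(t)}=\lambda^2\varphi_1(z)/2$, and its derivative in $\lambda$ is $\lambda\varphi_2(z)$, where
$$
\varphi_1(z)=\sum_ia_i^2\int_0^12(1-r)\varphi(z+r\lambda a_i)\,dr,\qquad
\varphi_2(z)=\sum_ia_i^2\int_0^1\varphi(z+r\lambda a_i)\,dr .
$$
Both functions are averages of translates of $\varphi$. The inequalities of H\"older and Minkowski give $\int\varphi_2\varphi_1^m\,dz\le\int\varphi^{m+1}dz$ for all integers $m\ge0$. So the right side of (\ref{haar}) is
$$
\frac{\lambda^2}4\int_{\mathbb R}\varphi_2\,e^{\lambda^2\varphi_1/2}dz\le\frac{\lambda^2}4\int_0^1e^{\lambda^2t(1-t)/2}dt=\sum_{m\ge1}\frac{m!\,\lambda^{2m}}{2^m(2m)!} .
$$
This equals $E\cosh(\lambda\sup B)-1$, because $2(\sup B)^2$ is standard exponential. Thus (\ref{cosh}) holds.

The middle expression above is at most $\frac14\sqrt{2\pi}\,\lambda e^{\lambda^2/8}$. Markov's inequality with $\lambda=4x$ gives
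$$
P(M\ge x)\le2\sqrt{2\pi}\,(1-e^{-4x^2})^{-2}\,xe^{-2x^2},
$$
and (\ref{crude}) follows. \hfill$\Box$

\bigskip
{\bf Proof of Theorem \ref{th1}.} We first derive a one-sided form of Lemma \ref{lem3}. Let $y\ge2$. After the first time $k$ with $S_k\ge y$, the path is the sum of a nonnegative linear function and the partial sums of the centred remaining terms. The squares of these terms add up to at most $1$. By (\ref{crude}), the conditional probability of reaching $-y$ afterwards is at most $\omega(y)$. The same is true with the signs reversed. Hence
$$
P(D\ge y)\ge2(1-\omega(y))P(M\ge y).
$$
By Lemma \ref{lem3}, $P(M\ge y)\le e^{-2y^2}/(1-\omega(y))$ if $y\alpha\le\eta_0$.

Next we remove the condition of zero sum. Given $b$ with $\sum b_i^2=1$, append $N$ copies of $-\sum b_i/N$ and normalize. This gives standardized vectors $a^{(N)}$, with $\max|a^{(N)}_i|\le\max|b_i|$ for large $N$. By the Glivenko--Cantelli theorem,
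\begin{equation}\label{approx}
\sup_t|Y_{a^{(N)}}(t)-Y_b(t)|\to0\quad\mbox{a.s.}
\end{equation}
So Fatou's lemma gives, for $y\ge2$,
\begin{align}
P(\sup Y_b>y)&\le\omega(y),\label{b1}\\
P(\sup Y_b>y)&\le e^{-2y^2}/(1-\omega(y))\qquad\mbox{if } y\max|b_i|\le\eta_0 .\label{b2}
\end{align}

Put $\gamma_1=\gamma(\eta_0)$, $\delta=\gamma_1\eta_0/32$ and $\gamma_2=\gamma(\delta)$. We shall show that, as $x\to\infty$, uniformly over standardized $a$ with $x\alpha>\eta_0$,
\begin{equation}\label{big}
P(M>x)\le\big(e^{-\gamma_1\eta_0^2}+o(1)\big)e^{-2x^2}.
\end{equation}
Call $a_i$ {\it large} if $4x|a_i|>\eta_0$, and let $\zeta$ be the sum of the squares of the large terms. Then $\zeta x^2>\eta_0^2$. By Lemma \ref{lem4}(a), $\log Ee^{4xY_a(t)}$ is at most $2x^2(1-\gamma_1\zeta)$ for all $t$, and at most $2x^2(1-\gamma_2)$ for $|t-\frac12|\ge\delta$.

If $\zeta\ge1/16$, then (\ref{big}) follows from Lemma \ref{lem4}(b). Suppose that $\zeta<1/16$. By the same lemma, the probability that $Y_a$ exceeds $x$ outside ${\cal I}=[\frac12-\delta,\frac12+\delta]$ is $o(e^{-2x^2})$. Write $Y_a=Y'+Y''$, where $Y'$ contains the large terms, and put $\bar Y=\sup_{\cal I}Y'$ and $\sigma^2=1-\zeta$. The processes $Y'$ and $Y''$ are independent. By (\ref{b1}),
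$$
P(\bar Y>x/2)+P(\sup Y''>2x)\le2\omega(2x)=o(e^{-2x^2}).
$$
It therefore suffices to consider $-x\le\bar Y\le x/2$. Then $y=(x-\bar Y)/\sigma$ lies in $[x/2,2x/\sigma]$, and the weights of $Y''/\sigma$ are at most $\eta_0/(4x\sigma)$ in modulus. So (\ref{b2}) applies, conditionally on $Y'$. Using $-2y^2\le2x^2\sigma^2-4x\sigma y$, we obtain
\begin{equation}\label{cond}
P\Big(\sup_{\cal I}Y_a>x\Big)\le(1+o(1))\,e^{-2x^2-2\zeta x^2}Ee^{4x\bar Y}+o(e^{-2x^2}).
\end{equation}

For a large term put $y_i=4xa_i$ and $t_i=\frac12+\delta\,{\rm sign}\,y_i$. Then
$$
\sup_{t\in\cal I}y_i\big(I(U_i\le t)-t\big)\le y_i\big(I(U_i\le t_i)-t_i\big)+2\delta|y_i|,
$$
and $2\delta|y_i|\le\gamma_1y_i^2/16$. By Lemma \ref{lem4}(a), summing over the large terms,
$$
\log Ee^{4x\bar Y}\le\sum_i(1-\gamma_1/2)\,y_i^2/8=(2-\gamma_1)\zeta x^2 .
$$
With (\ref{cond}) and $\zeta x^2>\eta_0^2$, this proves (\ref{big}).

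We have $P(D>x)\le2P(M>x)$, $\Kb(x)\sim2e^{-2x^2}$ and $\mu_4\le1$. So (\ref{big}) and Lemma \ref{lem3} give absolute constants $x_1\ge2$ and $c\in(0,10^{-3}]$ such that
$$
P(D>x)\le(1-c\mu_4)\Kb(x)
$$
for all standardized $a$ and $x\ge x_1$. Since $\Kb$ is continuous, (a) follows with $x_0=x_1+1$. Part (b) follows from (a) and Lemma \ref{lem3}, with $\eta=\eta_0/x_0$.

For (c), let $n=6l^2$, let half of the $a_i$ equal $n^{-1/2}$ and the others $-n^{-1/2}$, and let $x=\sqrt{3/2}=3l/\sqrt n$. By the formula of Gnedenko and Korolyuk (1951),
$$
P(D\ge x)=2\sum_{j\ge1}(-1)^{j-1}\rho(3lj),\qquad\rho(r)=\binom n{n/2+r}\Big/\binom n{n/2} .
$$
As in D\"umbgen's argument reported by Greene and Wellner (2016), for $r\le n/2$,
$$
\log\rho(r)=-2\sum_{i=1}^r{\rm artanh}\,\frac{2i-1}{n+1}\le-\frac{2r^2}{n+1} .
$$
So the terms with $j>\log n$ contribute $o(1/n)$. For the others, Taylor expansion gives $\log\rho(3lj)=-3j^2-3(j^4-j^2)/n+O(j^6/n^2)$. Hence, as $l\to\infty$,
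$$
n\{P(D\ge x)-\Kb(x)\}\to6\sum_{j\ge2}(-1)^j(j^4-j^2)e^{-3j^2}>0 .
$$
This proves (c). \hfill$\Box$

\bigskip
{\bf Proof of Corollary \ref{cor1}.} The vector $(r_1,\ldots,r_n)$ is exchangeable. Let $\alpha$ and $\mu_4$ now refer to $a_i=r_i/R_n$, and set both equal to $1$ if $R_n=0$. Conditioning on the ordered values of the $r_i$ and using (\ref{rows}), we get from Theorem \ref{th1}(a)
\begin{equation}\label{cond2}
P(T_n\ge x)\le(1-cE\mu_4)\Kb(x),\qquad x\ge x_0 .
\end{equation}
Together with Theorem A, this proves (a).

In (b), sufficiency is contained in Theorem A, since a variable in DAN has all moments of order less than $2$. Conversely, convergence and (\ref{cond2}) imply that $X_1$ is non-degenerate and that $\alpha\to_P0$. Since
$$
\max_i|X_i|\le|X_1|+2\max_i|X_i-\bar X_n|\le|X_1|+2\alpha\Big(\sum_iX_i^2\Big)^{1/2},
$$
we get $\max_iX_i^2/\sum_iX_i^2\to_P0$. By O'Brien (1980), this holds if and only if $EX_1^2I(|X_1|\le y)$ is slowly varying, that is, $X_1\in{\rm DAN}$.

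For (c), note that $\mu_4\ge1/n$. So Theorem \ref{th1}(b) gives
$$
P(T_n\ge x)\le(1-c/n)\Kb(x)+P(\alpha>\eta),
$$
and it suffices to show that the last term is $o(1/n)$. Write $r_i/(n-1)=-g(X_i)+\xi_i$. Given $X_i$, the variable $\xi_i$ is an average of $n-1$ centred i.i.d.\ terms. Hence $E\xi_i^4=O(n^{-2})$, and
$$
P\Big(n^{-1}\sum_i\xi_i^2>\epsilon\Big)=O(n^{-2})\qquad\mbox{for each }\epsilon>0 .
$$
The probability that $n^{-1}\sum g^2(X_i)<\frac12Eg^2(X_1)$ is exponentially small. So $R_n^2\ge\frac14n(n-1)^2Eg^2(X_1)$ with probability $1-O(n^{-2})$. By Jensen's inequality the variables $\{r_1/(n-1)\}^4$, $n\ge2$, are uniformly integrable. Therefore
$$
P\Big(\max_i|r_i|/(n-1)>\epsilon\sqrt n\Big)=o(1/n)\qquad\mbox{for each }\epsilon>0 ,
$$
and (c) follows. \hfill$\Box$

\section{Symmetric kernels and weighted empirical processes}

The proof of Corollary \ref{cor1}(a) used only that the scores $r_i$ are exchangeable and add up to zero. It therefore applies to the Studentized CUSUM of any centred exchangeable scores. For a symmetric kernel one may take $r_i=\sum_{j\ne i}h(X_i,X_j)$, which gives the CUSUM of the jackknife pseudo-values of the $U$-statistic. With $\bar r=n^{-1}\sum r_i$, under $H_0$ and for every such kernel,
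$$
P\Big(\max_{k\le n}\Big|\sum_{i=1}^k(r_i-\bar r)\Big|>x\Big\{\sum_{i=1}^n(r_i-\bar r)^2\Big\}^{1/2}\Big)\le\Kb(x),\qquad x\ge x_0 .
$$
Here (\ref{rows}) no longer holds, and we make no claim about $Z_k$ itself.

The condition of zero sum can also be dropped, which leads to a result for empirical processes.

\begin{thm}\label{th3}
Let $X_1,\ldots,X_n$ be i.i.d.\ with distribution function $F_0$, let $b_1,\ldots,b_n$ be real with $\sum b_i^2=1$, and put
$$
D_b=\sup_y\Big|\sum_{i=1}^nb_i\big(I(X_i\le y)-F_0(y)\big)\Big| .
$$
Then $P(D_b>x)\le\Kb(x)\le2e^{-2x^2}$ for all $x\ge x_0$, and for all $x\ge1.23$ if $\max|b_i|\le\eta$. Moreover, $P(D_b>x)\le10.6\,xe^{-2x^2}$ for all $x\ge1$.
\end{thm}

{\it Proof.} With $X_i=F_0^{-1}(U_i)$ we have $D_b\le\sup|Y_b|$. Apply Theorems \ref{th1} and \ref{th2} to the vectors $a^{(N)}$ of (\ref{approx}), and use Fatou's lemma. \hfill$\Box$

\medskip\noindent
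{\bf Remark 4}~ In particular, $P(D_b>x)\le Ae^{-2x^2}$ for all $x>0$, with $A$ absolute. So the inequality of Dvoretzky, Kiefer and Wolfowitz (1956) holds for arbitrary signed weights, and it holds with Massart's constant $2$ once $x\ge x_0$. For equal weights, Massart (1990) has the constant $2$ for all $x$. The inequality of Marcus and Zinn (1984) allows general weights and non-identical distributions, but has a smaller constant in the exponent.

\medskip\noindent
{\bf Remark 5}~ CsSzW (2008) also treat statistics weighted by functions such as $q(t)=\{t(1-t)\}^\gamma$, $0<\gamma<1/2$. Corollary \ref{cor1}(a) has no analogue for these. For Bernoulli data with success probability $1/n$, there is exactly one success with probability tending to $e^{-1}$. On that event the weighted CUSUM statistic is asymptotically at least $(1-U_1)/q(U_1)$, whose tail is of order $x^{-1/\gamma}$. By contrast, $\sup|B|/q$ has a Gaussian tail.

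\vspace{8mm}
\begin{center}
{\large\bf REFERENCES}
\end{center}

\rf Aue, A., Berkes, I.\ and Horv\'ath, L.\ (2008). Selection from a stable box. {\it Bernoulli} {\bf 14}, 125--139.

\rf Bardenet, R.\ and Maillard, O.-A.\ (2015). Concentration inequalities for sampling without replacement. {\it Bernoulli} {\bf 21}, 1361--1385.

\rf Bentkus, V.\ and Dzindzalieva, D.\ (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. {\it Bernoulli} {\bf 21}, 1231--1237.

\rf Berkes, I., Horv\'ath, L.\ and Schauer, J.\ (2011). Asymptotics of trimmed CUSUM statistics. {\it Bernoulli} {\bf 17}, 1344--1367.

\rf Cs\"org\H{o}, M.\ and Horv\'ath, L.\ (1988). Invariance principles for changepoint problems. {\it J.\ Multivariate Anal.} {\bf 27}, 151--168.

\rf Cs\"org\H{o}, M.\ and Horv\'ath, L.\ (1997). {\it Limit Theorems in Change-Point Analysis}. Wiley, Chichester.

\rf Cs\"org\H{o}, M., Szyszkowicz, B.\ and Wang, Q.\ (2008). Asymptotics of Studentized U-type processes for changepoint problems. {\it Acta Math.\ Hungar.} {\bf 121}, 333--357; arXiv:0711.1385.

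\rf Dvoretzky, A., Kiefer, J.\ and Wolfowitz, J.\ (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. {\it Ann.\ Math.\ Statist.} {\bf 27}, 642--669.

\rf Gin\'e, E., G\"otze, F.\ and Mason, D.\ M.\ (1997). When is the Student $t$-statistic asymptotically standard normal? {\it Ann.\ Probab.} {\bf 25}, 1514--1531.

\rf Gnedenko, B.\ V.\ and Korolyuk, V.\ S.\ (1951). On the maximum discrepancy between two empirical distributions. {\it Dokl.\ Akad.\ Nauk SSSR} {\bf 80}, 525--528.

\rf Greene, E.\ and Wellner, J.\ A.\ (2016). Finite sampling inequalities: an application to two-sample Kolmogorov--Smirnov statistics. {\it Stochastic Process.\ Appl.} {\bf 126}, 3701--3715; arXiv:1502.00342.

\rf Hoeffding, W.\ (1963). Probability inequalities for sums of bounded random variables. {\it J.\ Amer.\ Statist.\ Assoc.} {\bf 58}, 13--30.

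\rf Kac, M.\ (1954). Toeplitz matrices, translation kernels and a related problem in probability theory. {\it Duke Math.\ J.} {\bf 21}, 501--509.

\rf Levental, S.\ (2000). A maximal inequality for real numbers with application to exchangeable random variables. {\it Teor.\ Veroyatnost.\ i Primenen.} {\bf 45}, 615--621.

\rf Marcus, M.\ B.\ and Zinn, J.\ (1984). The bounded law of the iterated logarithm for the weighted empirical distribution process in the non-i.i.d.\ case. {\it Ann.\ Probab.} {\bf 12}, 335--360.

\rf Massart, P.\ (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. {\it Ann.\ Probab.} {\bf 18}, 1269--1283.

\rf O'Brien, G.\ L.\ (1980). A limit theorem for sample maxima and heavy branches in Galton--Watson trees. {\it J.\ Appl.\ Probab.} {\bf 17}, 539--545.

\rf Pettitt, A.\ N.\ (1979). A non-parametric approach to the change-point problem. {\it J.\ Roy.\ Statist.\ Soc.\ Ser.\ C} {\bf 28}, 126--135.

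\rf Reeve, H.\ W.\ J.\ (2024). A short proof of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality. arXiv:2403.16651.

\rf Serfling, R.\ J.\ (1974). Probability inequalities for the sum in sampling without replacement. {\it Ann.\ Statist.} {\bf 2}, 39--48.

\rf Siegmund, D.\ (1985). {\it Sequential Analysis: Tests and Confidence Intervals}. Springer, New York.

\rf Tak\'acs, L.\ (1967). {\it Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, New York.

\rf Wei, F.\ and Dudley, R.\ M.\ (2012). Two-sample Dvoretzky--Kiefer--Wolfowitz inequalities. {\it Statist.\ Probab.\ Lett.} {\bf 82}, 636--644; long version arXiv:1107.5356.

\end{document}
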